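\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\str}{\mathcal{U}_1}
\newcommand{\strr}{\mathcal{U}_2}

\begin{document}
\title{Status Updates under Processor Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider several Poisson streams of status updates, each with its own arbitrary packet-size distribution, that share one server under processor sharing (PS). The average age of information in this queue was unknown even for one stream with exponential sizes. We derive the Laplace transform of the stationary age of any stream as a single integral of explicit functions, together with the average age and the average peak age. We then show that, for all rates and size distributions, the average age lies between $3/8$ and $1$ times $v_*/(1-\rho)$. Here $\rho<1$ is the total load, and $v_*$ solves $\lambda_1\E(v_*-S_1)^+=1-\rho$ for a stream of rate $\lambda_1$ and size $S_1$. We also find the heavy-traffic behavior of the age, which is set by the smallest packets of the stream. We finally settle a conjecture of Gandarias, Doncel and Assaad on the M/M/1-PS queue. The bounds conjectured for all loads hold, both bounds conjectured for high loads fail, and the average age is asymptotic to $\pi/(\mu\sqrt{8(1-\rho)})$, where $\mu$ is the service rate.
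\end{abstract}

\section{Introduction}

The Age of Information \cite{KYG} describes how outdated a monitor's view of a source is. If $U(t)$ is the generation time of the freshest update delivered by time $t$, the instantaneous age is $\Delta(t)=t-U(t)$ and the average age is
\begin{equation}
\Delta=\lim_{t\to\infty}\frac1t\int_0^t\Delta(r)\dd r .
\end{equation}
Writing $K_j$ for the age just before its $j^{th}$ drop, the average peak age \cite{Costa} is
\begin{equation}
\Delta_{peak}=\lim_{n\to\infty}\frac1n\sum_{j=1}^nK_j .
\end{equation}

Kaul et al., in \cite{KYG}, computed $\Delta$ for the M/M/1 queue under First-Come-First-Served (FCFS). Inoue et al., in \cite{IMTT}, obtained the age distribution of the M/G/1 queue under FCFS and under last-come-first-served policies, and Inoue and Takine \cite{IT} extended the FCFS result to multiple sources. Najm et al., in \cite{NNT}, treated two streams of different priorities with the \emph{detour flow graph} method. They write the time that a packet needs as its own service plus the detours caused by other packets. Each step receives a label that carries a dummy variable, and the labels are summed over all paths.

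Much less is known for processor sharing (PS), the standard model of a round-robin scheduler or of a fairly shared link. Under PS, packets overtake each other, and the delay of a packet depends on those that come after it. Liu et al., in \cite{Liu}, evaluated the age under PS by simulation. Koukoutsidis \cite[Sec.~6]{Kouk} lists as open the probability that a packet is not overtaken in a PS queue, and the delay distribution of such packets. Gandarias et al., in \cite{GDA}, solved the exponential case with room for two packets. For an unlimited buffer, they report that they could not obtain the average age of the M/M/1-PS queue, and they state a conjecture instead. We know of no exact formula for an unlimited buffer.

In this paper, we solve the problem for any number of streams and arbitrary size distributions. The results come in three parts:
\begin{itemize}
\item In the first part, we derive the transform of the age and its mean (Theorem~\ref{thm:main}). We also answer the question of \cite{Kouk} for a PS queue with Poisson input, which gives the average peak age (Theorem~\ref{thm:peak}).
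\item In the second part, we determine the average age up to an absolute factor of $8/3$, uniformly in all parameters (Theorem~\ref{thm:bounds}). We then obtain its exact heavy-traffic asymptotics (Theorem~\ref{thm:ht}).
\item In the third part, we compare PS with FCFS and settle the conjecture of \cite{GDA} (Theorem~\ref{thm:mm1}).
\end{itemize}

Borrowing a term from \cite{NNT}, we regard every arrival during the stay of a packet as a detour of that packet. Detours are then nested, and we sum over them with the time change of Kitaev and Yashkov \cite{KY}, which turns a PS busy period into a branching process (see also \cite{Grish,LSZ}). This device underlies the classical analysis of the ordinary PS delay \cite{Yashkov,Ott}. What we add is a label that vanishes as soon as a fresh update is delivered, with a dummy variable that converts back to real time. A flow graph with four nodes, in the style of \cite{NNT}, then joins the busy periods. For one stream, the loop of this graph describes the first departure from an empty queue, which was analyzed by Kella et al.\ \cite{KZB}.

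Section~\ref{sec:model} sets up the model. Section~\ref{sec:exact} contains the exact analysis, and Section~\ref{sec:bounds} the bounds and asymptotics. Section~\ref{sec:disc} discusses FCFS and the M/M/1-PS queue. The longer proofs are in the Appendix.

\section{System Model}
\label{sec:model}

Two independent Poisson streams $\str$ and $\strr$, of rates $\lambda_1>0$ and $\lambda_2\ge0$, feed a server of unit speed with an unlimited buffer. When $n$ packets are present, each is served at speed $1/n$. No packet is discarded. Sizes are independent, and those of stream $\mathcal U_i$ are distributed as a positive random variable $S_i$ with distribution function $F_i$. We set
\[
\lambda=\lambda_1+\lambda_2,\quad \rho_i=\lambda_i\E S_i,\quad \rho=\rho_1+\rho_2,\quad \eps=1-\rho,
\]
and we assume $\rho<1$.

We study the age of stream $\str$. Two streams are enough, because all other sources can be merged into $\strr$. The same goes for $\str$ packets that are independently lost after their service.

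The system is in steady state, and $A$ denotes the stationary age. The age process is a function of the ergodic input, so $\Delta=\E A$. Define
\[
b(v)=\lambda_1\Prob(S_1>v)+\lambda_2\Prob(S_2>v).
\]
We use two classical facts \cite[Sec.~3.3]{Kelly}, \cite{Yashkov}.
\begin{itemize}
\item[(P1)] The number of packets present equals $n\ge0$ with probability $\eps\rho^n$. Given this number, their remaining sizes are i.i.d.\ with density $b/\rho$.
\item[(P2)] A packet of size $v$ that finds the system in steady state has mean delay $v/\eps$.
\end{itemize}

\section{Exact Ages of Stream $\str$}
\label{sec:exact}

\subsection{Preliminaries}

Fix $s\ge0$ and write $\tilde F_i(\theta)=\E e^{-\theta S_i}$. Our results use three functions $W,H,D$, which depend on $s$. They vanish on $(-\infty,0)$, are locally absolutely continuous on $[0,\infty)$, and satisfy, for almost every $v>0$,
\begin{align}
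W'(v)&=(s+\lambda)W(v)-\lambda_2\E W(v-S_2),\label{eq:W}\\
H'(v)&=sW(v)+\lambda_1\E W(v-S_1),\label{eq:H}\\
D'(v)&=sH(v)+\lambda_1\E H(v-S_1),\label{eq:D}
\end{align}
with $W(0)=H(0)=1$ and $D(0)=\eps$. The linear equation \eqref{eq:W} has a unique solution by Gronwall's inequality. It is
\[
W(v)=\sum_{k\ge0}\frac{(-\lambda_2)^k}{k!}\,
\E\big[(v-\Sigma_k)^ke^{(s+\lambda)(v-\Sigma_k)};\,\Sigma_k\le v\big],
\]
where $\Sigma_k$ is a sum of $k$ independent copies of $S_2$. The functions $H$ and $D$ then follow by integration.

The map $\theta\mapsto\theta-\lambda_2(1-\tilde F_2(\theta))$ vanishes at $0$ and has slope at least $1-\rho_2>0$. Hence there is a unique $\varphi>0$ with
\begin{equation}
\varphi-\lambda_2\big(1-\tilde F_2(\varphi)\big)=s+\lambda_1,\label{eq:phi}
\end{equation}
and $s+\lambda_1\le\varphi\le s+\lambda$. We set
\begin{equation}
\eta=\frac{s+\lambda_1\tilde F_1(\varphi)}{\varphi},\qquad x=\frac WH,\qquad y=\frac HD .\label{eq:eta}
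\end{equation}

\subsection{Analysis of the System}

Call a packet \emph{fresh} if it belongs to $\str$ and is generated after time $0$. Let $\Theta$ be the first time at which a fresh packet is delivered. We begin with a standard observation, which is valid for any service policy.

\begin{lemma}\label{lem:forward}
$A$ and $\Theta$ have the same distribution.
\end{lemma}
\begin{proof}
For $t>0$, we have $\Delta(t)\ge t$ exactly when $U(t)\le0$, that is, when $\Theta>t$. So $\Prob(A\ge t)=\Prob(\Theta>t)$ for all $t>0$.
\end{proof}

Let $N(t)$ be the number of packets present, and let $B\ge0$ be the first time at which the system is empty. On $[0,B]$, define the \emph{service clock} $\tau(t)=\int_0^t\mathrm{d}r/N(r)$. It measures the service received by a packet that is present throughout. Let $M(v)$ be the number of packets present when this clock reads $v$, with $M(v)=0$ for $v\ge\tau(B)$. Real time is recovered from $\mathrm{d}t=M(v)\dd v$.

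On the service clock, remaining sizes decrease at unit rate and arrivals occur at rate $\lambda M(v)$. Attribute each arrival to one of the packets present, chosen uniformly. Then each packet, while present, starts new detours at Poisson rate $\lambda$, independently of the other packets. This is the branching representation of \cite{KY,LSZ}. The \emph{family} of a packet consists of the packet and all its nested detours.

For a horizon $v\ge0$ and a dummy variable $z\in[0,1]$, we give the busy period the label
\begin{equation}
\Lambda_v(z)=z^{M(v)}\,e^{-s\int_0^vM(w)\dd w}\,\one_{\mathcal E_v},\label{eq:label}
\end{equation}
where $0^0=1$ and $\mathcal E_v$ is the event that no fresh packet leaves during $[0,v]$ on the service clock. The label of a union of families is the product of their labels.

Let $\Phi(v,z)=\E\Lambda_v(z)$ for the busy period in progress at time $0$. Let $g(v,z)$ be the expected label of a busy period started by one new packet. This packet belongs to $\mathcal U_i$ with probability $\lambda_i/\lambda$, and it is fresh if $i=1$. Define
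\begin{equation}
h(v,z)=\exp\int_0^v\big(s+\lambda-\lambda g(w,z)\big)\dd w .\label{eq:h}
\end{equation}

\begin{lemma}\label{lem:labels}
For $v\ge0$ and $z\in[0,1]$,
\begin{align}
h(v,z)&=(1-z)W(v)+zH(v),\label{eq:hlin}\\
\Phi(v,z)&=\eps\,\frac{(1-z)W(v)+zH(v)}{(1-z)H(v)+zD(v)} .\label{eq:Phi}
\end{align}
\end{lemma}
\begin{proof}
The sum over nested detours gives a nonlinear equation for $g$, which becomes linear when written in terms of $h$. The details are in Section~\ref{app:labels}.
\end{proof}

Since $0\le g\le1$, the functions $W=h(\cdot,0)$ and $H=h(\cdot,1)$ are nondecreasing on $[0,\infty)$ and at least $1$ there. Their logarithmic derivatives are at most $s+\lambda$.

\begin{lemma}\label{lem:limits}
The function $x$ is nondecreasing, $y$ is nonincreasing, and both tend to $1/\eta$ as $v\to\infty$. Moreover,
\[
\E\big[e^{-sB};\Theta>B\big]=\frac{\eps}{\eta},\qquad
\lim_{v\to\infty}g(v,0)=\frac{s+\lambda-\varphi}{\lambda}.
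\]
\end{lemma}
\begin{proof}
See Section~\ref{app:limits}.
\end{proof}

\subsection{Age Distribution and Average Age}

Let $L(s)=\int_0^\infty e^{-st}\,\Prob(A>t)\dd t$. Then $\E e^{-sA}=1-sL(s)$ for $s>0$, and $\Delta=L(0)$.

\begin{thm}\label{thm:main}
For every $s\ge0$,
\begin{equation}
L(s)=\frac{\eps}{\varphi\eta^2}+\eps\int_0^\infty\frac{H(v)^2-W(v)D(v)}{D(v)^2}\dd v .\label{eq:main}
\end{equation}
In particular, the average age of stream $\str$ is the right-hand side at $s=0$.
\end{thm}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,semithick]
\node[circle,draw] (A) at (0,0) {$q_0$};
\node[circle,draw] (B) at (2.8,0) {$q_1$};
\node[circle,draw] (C) at (5.6,0) {$q_2$};
\node[circle,draw] (E) at (2.8,-2.4) {$\bar q$};
\draw[->] (A) -- node[above] {$\eps/\eta$} (B);
\draw[->] (B) to[bend left=20] node[above] {$\frac{\lambda}{s+\lambda}$} (C);
\draw[->] (C) to[bend left=20] node[below] {$\frac{s+\lambda-\varphi}{\lambda}$} (B);
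\draw[->] (A) -- node[below left] {$I$} (E);
\draw[->] (B) -- node[left] {$\frac{1}{s+\lambda}$} (E);
\draw[->] (C) to[bend left=20] node[below right] {$\frac{1/\eta-1}{\lambda}$} (E);
\end{tikzpicture}
\caption{Detour flow graph for $L(s)$. Node $q_0$ is time $0$, $q_1$ is the start of an idle period, and $q_2$ is the start of a later busy period.}
\label{fig:flow}
\end{figure}

\begin{proof}
By Lemma~\ref{lem:forward}, $L(s)=\E\int_0^\Theta e^{-st}\dd t$. Split the time axis into the initial busy period, the idle periods and the later busy periods. These pieces are independent.

A piece that ends with no fresh delivery multiplies all later contributions by its discount factor. This gives the edges between $q_0,q_1,q_2$ in Fig.~\ref{fig:flow}. The contribution of the piece itself, up to its first fresh delivery, gives its edge to $\bar q$. Thus $L(s)$ is the sum, over all paths from $q_0$ to $\bar q$, of the products of the labels. We now compute these labels.

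An idle period is exponential with rate $\lambda$, which gives the two labels leaving $q_1$. The labels of $q_0\to q_1$ and $q_2\to q_1$ are the two quantities in Lemma~\ref{lem:limits}.

For the other two edges, note that $(1-z^M)/(1-z)$ increases to $M$ as $z\uparrow1$. By monotone convergence, differentiating at $z=1$ from the left inserts the factor $M(v)$ into the expected label. This is the factor in $\mathrm{d}t=M(v)\dd v$. Hence, by \eqref{eq:Phi}, the label of $q_0\to\bar q$ is
\begin{align*}
I&=\E\int_0^{\min(B,\Theta)}e^{-st}\dd t=\int_0^\infty\E\big[M(v)\Lambda_v(1)\big]\dd v\\
&=\int_0^\infty\partial_z\Phi(v,1)\dd v=\eps\int_0^\infty\frac{H^2-WD}{D^2}\dd v .
\end{align*}
In the same way, the label of $q_2\to\bar q$ is $\int_0^\infty\partial_zg(w,1)\dd w$. By \eqref{eq:h} and \eqref{eq:hlin},
\[
\lambda\int_0^v\partial_zg(w,1)\dd w=-\partial_z\ln h(v,1)=x(v)-1,
\]
which tends to $1/\eta-1$.

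The only loop has gain $1-\varphi/(s+\lambda)\in[0,1)$. The transfer function from $q_1$ to $\bar q$ is therefore
\[
\frac{s+\lambda}{\varphi}\left(\frac1{s+\lambda}+\frac{1/\eta-1}{s+\lambda}\right)=\frac1{\varphi\eta}.
\]
So $L(s)=I+\eps/(\varphi\eta^2)$.
\end{proof}

\begin{corollary}\label{cor:single}
Let $\lambda_2=0$, and let $S_1'$ be an independent copy of $S_1$. Then
\[
\Delta=\frac{\eps}{\lambda\tilde F_1(\lambda)^2}+\eps\int_0^\infty\frac{H(v)^2-e^{\lambda v}D(v)}{D(v)^2}\dd v,
\]
where, with $\chi(t)=e^t-1-t$,
\begin{align*}
H(v)&=\E e^{\lambda(v-S_1)^+},\\
D(v)&=\eps+\lambda\E(v-S_1)^++\E\chi\big(\lambda(v-S_1-S_1')^+\big).
\end{align*}
\end{corollary}
\begin{proof}
At $s=0$ we have $W(v)=e^{\lambda v}$, $\varphi=\lambda$ and $\eta=\tilde F_1(\lambda)$. Integrate \eqref{eq:H} and \eqref{eq:D}.
\end{proof}

\subsection{Average Peak Age}

A $\str$ packet is \emph{informative} if it is delivered strictly before every $\str$ packet generated after it. The age drops exactly at the deliveries of informative packets.

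\begin{thm}\label{thm:peak}
The delay $T$ of a typical $\str$ packet satisfies
\begin{equation}
\E\big[e^{-sT};\ \text{informative}\ \big|\ S_1=v\big]=\frac{\eps}{D(v)} .\label{eq:inf}
\end{equation}
With $D$ and $\partial_sD$ evaluated at $s=0$, a packet is informative with probability $p=\eps\,\E[1/D(S_1)]$, and
\[
\Delta_{peak}=\frac1{\lambda_1p}+\frac{\eps}{p}\,\E\left[\frac{\partial_sD(S_1)}{D(S_1)^2}\right].
\]
\end{thm}
\begin{proof}
Let the packet be generated at time $0$. Since arrivals are Poisson, it finds the state described in (P1). It leaves when the service clock reads $v$. So $T=\int_0^vM$, and the packet is informative exactly on $\mathcal E_v$.

Its own stay gives the factor $e^{-sv}$, and its Poisson detours give $\exp(-\lambda\int_0^v(1-g(w,1))\dd w)$. The product of the two is $1/H(v)$. The packets that it finds contribute the independent factor $\Phi(v,1)=\eps H(v)/D(v)$. This proves \eqref{eq:inf}.

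Each peak is the gap between the generation times of two consecutive informative packets, plus the delay of the later one. The average gap is $1/(\lambda_1p)$. The average delay of an informative packet follows by differentiating \eqref{eq:inf} at $s=0$.
\end{proof}

\section{Bounds and Heavy Traffic}
\label{sec:bounds}

Define
\[
G(v)=\E(v-S_1)^+=\int_0^vF_1(w)\dd w .
\]
This function is convex, vanishes at $0$, and is strictly increasing and unbounded where it is positive. Hence there is a unique $v_*>0$ with
\begin{equation}
\lambda_1G(v_*)=\eps .\label{eq:vstar}
\end{equation}
Put $u(v)=\eps+sv+\lambda_1G(v)$. The integrand in \eqref{eq:main} equals $y(y-x)$, and the next lemma controls it.

\begin{lemma}\label{lem:est}
For all $v\ge0$, we have $1/u\le y\le H/u$. Moreover, $y(y-x)\ge t(t-1/\eta)$ whenever $0\le t\le y$.
\end{lemma}
\begin{proof}
On $[0,v]$ we have $1\le H\le H(v)$. Integrating \eqref{eq:D} gives $u(v)\le D(v)\le H(v)u(v)$, which is the first claim. By Lemma~\ref{lem:limits}, $x\le1/\eta\le y$. So
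\[
y(y-x)\ge y(y-1/\eta)\ge t(y-1/\eta)\ge t(t-1/\eta).\qedhere
\]
\end{proof}

\subsection{Bounds on the Average Age}

\begin{thm}\label{thm:bounds}
For all rates and size distributions with $\rho<1$,
\begin{equation}
\frac38\cdot\frac{v_*}{1-\rho}\ \le\ \Delta\ \le\ \frac{v_*}{1-\rho}.
\end{equation}
Moreover, $\E e^{\theta A}<\infty$ for some $\theta>0$.
\end{thm}
\begin{proof}
\emph{Lower bound.} Take $s=0$. Equation \eqref{eq:phi} gives $\lambda_1\ge(1-\rho_2)\varphi$. Also $\eps=\lambda_1G(v_*)\ge\lambda_1v_*-\rho_1$, so $\lambda_1v_*\le1-\rho_2$. Therefore $\varphi v_*\le1$.

Put $\beta=\eps/\eta$. The first term of \eqref{eq:main} equals $\beta^2/(\eps\varphi)$, which is at least $\beta^2v_*/\eps$. For $a\in[0,1]$, convexity gives $u(av_*)\le\eps(1+a)$. We apply Lemma~\ref{lem:est} at $v=av_*$ with $t=1/(\eps(1+a))$, and we drop the nonnegative integrand beyond $v_*$. This gives
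\begin{align*}
\frac{\eps\Delta}{v_*}&\ge\beta^2+\int_0^1\left(\frac1{(1+a)^2}-\frac{\beta}{1+a}\right)\mathrm{d}a\\
&=\beta^2-\beta\ln2+\frac12\ \ge\ \frac12-\frac{(\ln2)^2}{4}\ >\ \frac38 .
\end{align*}

\emph{Upper bound.} Call a $\str$ packet \emph{short} if its size is at most $v_*$. Short packets arrive at rate $\lambda_1F_1(v_*)>0$. Let $X$ be the generation time of the first short packet after $0$, and let $T$ be its delay. Then $\Theta\le X+T$.

Given $X$, fill $(0,X)$ with an independent Poisson stream of short packets of the same rate. Let $T'$ be the delay of the packet generated at $X$ in this augmented system. That packet now finds the system in steady state, so (P2) gives $\E T'=\E[S_1\mid S_1\le v_*]/\eps$.

We claim that $T\le T'$. Suppose that no packet has a larger remaining size in the original system than in the augmented one. Then the original system holds no more packets, so it serves each of them at least as fast. By induction over arrival and departure epochs, the property therefore persists, and the claim follows. Hence
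\[
\Delta\le\frac{\eps+\lambda_1\E[S_1;S_1\le v_*]}{\eps\lambda_1F_1(v_*)}=\frac{v_*}{\eps},
\]
because $\eps=\lambda_1v_*F_1(v_*)-\lambda_1\E[S_1;S_1\le v_*]$ by \eqref{eq:vstar}.

\emph{Exponential moment.} Ignoring departures on the service clock shows that $T'\le v_*Y$. Here $Y$ is the size at time $v_*$ of a pure birth process with rate $\lambda$ per individual, started from the packet and those it finds. By (P1), $Y$ is a geometric sum of i.i.d.\ geometric variables, so it is geometric. Since $X$ is exponential, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Thus, up to a factor of $8/3$, the other streams affect the age only through their load. Moreover, making $S_1$ more variable in the convex order increases $G$ and so decreases $v_*$. Talak et al.\ \cite{Talak} found a similar benefit of variability in preemptive and infinite-server queues.

\subsection{Heavy Traffic}

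Let $v_0=\inf\{v:F_1(v)>0\}$ be the smallest possible size of a $\str$ packet.

\begin{thm}\label{thm:ht}
Fix $F_1$, $F_2$ and $\lambda_1/\lambda$, and let $\rho\uparrow1$.
\begin{enumerate}
\item With no further assumption,
\[
\Delta\sim\eps\int_0^\infty\frac{\mathrm{d}v}{\big(\eps+\lambda_1G(v)\big)^2}.
\]
\item Suppose that $v_0>0$, and set $\gamma=0$. Alternatively, suppose that $v_0=0$ and $F_1$ is regularly varying at $0$ with index $\alpha\ge0$, and set $\gamma=1/(1+\alpha)$. Then $\eps A/v_*$ converges in distribution to $\xi_1^{1-\gamma}\xi_2^{\gamma}$, where $\xi_1,\xi_2$ are independent unit exponentials, and
\[
\Delta\sim\Gamma(1+\gamma)\,\Gamma(2-\gamma)\,\frac{v_*}{\eps}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
We show that $D$ may be replaced by $u$, and the numerator in \eqref{eq:main} by $1$. The complete argument is in Section~\ref{app:ht}.
\end{proof}

For example, if $F_1(v)\sim\kappa v^\alpha$ as $v\downarrow0$, with $\kappa,\alpha>0$, then
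\begin{equation}
\Delta\sim\Gamma(1+\gamma)\Gamma(2-\gamma)\left(\frac{1+\alpha}{\lambda_1\kappa}\right)^{\!\gamma}(1-\rho)^{-\frac{\alpha}{1+\alpha}} .\label{eq:power}
\end{equation}
The case $v_0>0$ shows that the constant $1$ in Theorem~\ref{thm:bounds} cannot be improved.

\section{Discussion on the Age under Processor Sharing}
\label{sec:disc}

\subsection{Relative to the FCFS policy}

Let $S$ be the size of a typical packet of either stream. By \cite[Cor.~1]{IT}, with $\varphi$ evaluated at $s=0$,
\begin{equation}
\Delta_{FCFS}=\frac{\lambda\E S^2}{2\eps}+\E S_1+\frac{\rho_2}{\lambda_1}+\frac{\eps}{\lambda_1\tilde F_1(\varphi)} .\label{eq:fcfs}
\end{equation}
One stream with infinite variance thus makes every FCFS average age infinite. Under PS, the age always has an exponential moment.

In heavy traffic, $\eps\Delta_{FCFS}\to\E S^2/(2\E S)$. Since $v_*\to v_0$, Theorems~\ref{thm:bounds} and~\ref{thm:ht} give $\eps\Delta\to v_0$. So PS is better at high load when $v_0<\E S^2/(2\E S)$, and worse under the opposite strict inequality. For one stream of constant size, PS is asymptotically worse by a factor of $2$. The next comparison holds at every load.

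\begin{proposition}\label{prop:nwu}
Let $\lambda_2=0$ and $\bar F=1-F_1$. If $\bar F(r+r')\ge\bar F(r)\bar F(r')$ for all $r,r'\ge0$, then the age under PS is stochastically at most the age under FCFS. If $S_1$ is exponential with rate $\mu$, then also $\Delta\ge1/\lambda+1/\mu$.
\end{proposition}
\begin{proof}
Let $V$ be the workload at time $0$, which has the same law under both policies. Let $X$ be the first generation time after $0$. Under FCFS, $\Theta=\max(V,X)+S_1$.

Under PS, condition on the initial state and on all generation times. Let $r_i(t)$ be the service that the $i^{th}$ fresh packet would receive by time $t$ if all fresh sizes were infinite. Then $\Theta>t$ exactly when every fresh size exceeds its $r_i(t)$. This has conditional probability $\prod_i\bar F(r_i(t))$. Work conservation gives
\[
\big(t-\max(V,X)\big)^+\le\sum_ir_i(t)\le(t-X)^+ .
\]
The product is therefore at most $\bar F((t-\max(V,X))^+)$, which is the conditional probability of $\Theta>t$ under FCFS. For exponential sizes, it is also at least $e^{-\mu(t-X)^+}$. Lemma~\ref{lem:forward} gives both claims.
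\end{proof}

The lower bound also follows from the optimality of preemptive last-come-first-served for exponential sizes \cite{Bedewy}.

\subsection{Relative to the M/M/1-PS conjecture}

Let $\lambda_2=0$, let $S_1$ be exponential with rate $\mu$, and write $\mu\Delta=1/\rho+1+C(\rho)$. Conjecture~1 of \cite{GDA} has two parts.
\begin{itemize}
\item[(a)] For all $\rho\in(0,1)$, $0\le C(\rho)\le\rho^2/(1-\rho)$. Also, $C(\rho)\to0$ as $\rho\to0$, and $C(\rho)\to\infty$ as $\rho\to1$.
\item[(b)] For $\rho$ large enough,
\[
\frac{(\rho-0.5)^3}{1-\rho}\le C(\rho)\le\frac{0.75\rho}{\sqrt{1-\rho}} .
\]
\end{itemize}
The two bounds in (b) cross as $\rho\to1$, so they cannot both hold there. In fact, neither does.

\begin{thm}\label{thm:mm1}
Let $Q(w)=1+(\rho-\rho^2-\rho^3)w+\rho^2w\ln w$. The average age of the M/M/1-PS queue satisfies
\begin{align}
\mu\Delta&=\frac{(1-\rho)(1+\rho)^2}{\rho}\nonumber\\
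&\quad+\rho(1-\rho^2)\int_0^1\frac{1+\rho+\rho^2+\rho(w-\ln w)}{Q(w)^2}\dd w,\label{eq:mm1}
\end{align}
and $C(\rho)\sim\pi/\sqrt{8(1-\rho)}$ as $\rho\to1$. Part (a) is true. Each inequality in (b) is false for all $\rho$ close enough to $1$.
\end{thm}
\begin{proof}
Take $s=0$ and put $w=e^{-(\lambda+\mu)v}$. Substitution shows that \eqref{eq:W}--\eqref{eq:D} and their initial conditions are satisfied by
\[
W=e^{\lambda v},\qquad H=e^{\lambda v}\frac{1+\rho w}{1+\rho},\qquad D=e^{\lambda v}\frac{Q(w)}{(1+\rho)^2}.
\]
Moreover, $\varphi=\lambda$, $\eta=1/(1+\rho)$, and
\[
(1+\rho w)^2-Q(w)=\rho w\big(1+\rho+\rho^2+\rho(w-\ln w)\big).
\]
Changing variables from $v$ to $w$ in \eqref{eq:main} gives \eqref{eq:mm1}.

Here \eqref{eq:fcfs} reads $\mu\Delta_{FCFS}=1/\rho+1+\rho^2/(1-\rho)$. Proposition~\ref{prop:nwu} then gives the bounds in (a), and with them the limit as $\rho\to0$. Finally, apply \eqref{eq:power} with $\alpha=1$, $\kappa=\mu$ and $\lambda_1\to\mu$. It yields $\mu\Delta\sim(\pi/4)\sqrt{2/\eps}=\pi/\sqrt{8\eps}$. This completes (a), and it contradicts the first inequality in (b). It contradicts the second as well, since $\pi/\sqrt8>1.11>0.75$.
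\end{proof}

\section{Conclusion}

We have determined the age distribution, the average age and the average peak age of a stream in the multi-source M/G/1-PS queue. At every load, the average age is $v_*/(1-\rho)$ up to an absolute factor, and its heavy-traffic growth is governed by the smallest packets of the stream. For exponential sizes, this settles the conjecture of \cite{GDA}. We do not claim that the constant $3/8$ is optimal, and our analysis relies on Poisson arrivals.

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:labels}}
\label{app:labels}

Fix $z$. Write $g(v)=g(v,z)$ and $h(v)=h(v,z)$, and set $h=0$ on $(-\infty,0)$.

Suppose that a packet is present while the time left to the horizon decreases from $v$ to $v'$. Its own stay gives the factor $e^{-s(v-v')}$. Its detours start at the points of a Poisson process of rate $\lambda$. A detour that starts with time $w$ left has an independent label of mean $g(w)$. The expected product of all these factors is therefore
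\[
\exp\left(-s(v-v')-\lambda\int_{v'}^v\big(1-g(w)\big)\dd w\right)=\frac{h(v')}{h(v)} .
\]
Hence, at horizon $v$, the family of a packet of remaining size $r$ has expected label
\begin{equation}
\begin{cases}
z/h(v),& r>v,\\
h(v-r)/h(v),& r\le v\text{ and the packet is not fresh},\\
0,& r\le v\text{ and the packet is fresh}.
\end{cases}\label{eq:cases}
\end{equation}
Averaging over the type and size of a new packet gives
\begin{equation}
\lambda g(v)h(v)=zb(v)+\lambda_2\E h(v-S_2).\label{eq:g}
\end{equation}
By \eqref{eq:h}, $h'=(s+\lambda)h-\lambda gh$ almost everywhere. So
\begin{equation}
h'(v)=(s+\lambda)h(v)-\lambda_2\E h(v-S_2)-zb(v),\label{eq:hode}
\end{equation}
with $h(0)=1$. For $z=0$ this is \eqref{eq:W}, so $h(\cdot,0)=W$.

Let a hat denote the Laplace transform at $\theta>s+\lambda$. The transforms below exist because $0<h(v)\le e^{(s+\lambda)v}$ for $v\ge0$. Put $\nu=s+\lambda_1\tilde F_1(\theta)$ and $R(v)=\int_v^\infty b$. Equations \eqref{eq:W}--\eqref{eq:D} and \eqref{eq:hode} give
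\begin{align*}
1/\hat W&=\theta-s-\lambda+\lambda_2\tilde F_2(\theta), & \hat h&=(1-z\hat b)\hat W,\\
\theta\hat H&=1+\nu\hat W, & \theta\hat D&=\eps+\nu\hat H .
\end{align*}
We also have $\theta\hat R=\rho-\hat b$ and $\theta\hat b=\lambda-\lambda_1\tilde F_1(\theta)-\lambda_2\tilde F_2(\theta)$. The latter implies $\theta(1-\hat b)=1/\hat W+\nu$. Consequently, $(1-\hat b)\hat W=\hat H$, and
\[
(1-\hat b)\hat H=\frac{(1-\hat b)(1+\nu\hat W)}{\theta}=\frac{1-\hat b+\nu\hat H}{\theta}=\hat D+\hat R .
\]
Let $*$ denote convolution on $[0,\infty)$. By continuity, we obtain for all $v\ge0$
\begin{equation}
W-b*W=H,\qquad H-b*H=D+R,\label{eq:conv}
\end{equation}
and $h=W-z\,b*W=(1-z)W+zH$. This is \eqref{eq:hlin}.

The packets present at time $0$ are not fresh. By (P1) and \eqref{eq:cases}, their families have independent labels of mean $(b*h+zR)/(\rho h)$. Summing over the geometric number of these packets gives
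\[
\Phi=\frac{\eps h}{h-b*h-zR}.
\]
By \eqref{eq:hlin} and \eqref{eq:conv}, the denominator equals $(1-z)H+zD$. This is \eqref{eq:Phi}.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:limits}}
\label{app:limits}

By \eqref{eq:Phi}, $\eps x(v)=\E\Lambda_v(0)$ and $\eps y(v)=\E\Lambda_v(1)$. We have
\[
\Lambda_v(0)=e^{-sB}\one\{\tau(B)\le v,\ \Theta>B\},
\]
which is nondecreasing in $v$. By \eqref{eq:label}, $\Lambda_v(1)$ is nonincreasing in $v$. The two agree for $v\ge\tau(B)$, and $\tau(B)\le B<\infty$ almost surely. So $\eps x$ increases and $\eps y$ decreases to the common limit $\E[e^{-sB};\Theta>B]$. It remains to identify this limit.

The same argument shows that $g(v,0)$ increases to a limit $g_\infty$. This limit is the expected discount factor of a later busy period, on the event that it delivers no fresh packet. In particular, $g_\infty\le\lambda_2/\lambda$. Put $\varphi'=s+\lambda-\lambda g_\infty>0$.

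By \eqref{eq:h}, for each $r\ge0$, the ratio $W(v-r)/W(v)$ lies in $[0,1]$ and tends to $e^{-\varphi'r}$. Divide \eqref{eq:g} at $z=0$ by $W(v)$ and use dominated convergence. This gives $\lambda g_\infty=\lambda_2\tilde F_2(\varphi')$. So $\varphi'$ solves \eqref{eq:phi}, and $\varphi'=\varphi$.

Finally, \eqref{eq:conv} and dominated convergence give
\begin{align*}
\lim_{v\to\infty}\frac{H(v)}{W(v)}&=1-\int_0^\infty e^{-\varphi r}b(r)\dd r\\
&=\frac{\varphi-\lambda+\lambda_1\tilde F_1(\varphi)+\lambda_2\tilde F_2(\varphi)}{\varphi}=\eta,
\end{align*}
where the last step uses \eqref{eq:phi}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:ht}}
\label{app:ht}

As $\rho\uparrow1$, the rates $\lambda$ and $\lambda_1$ tend to positive finite limits, and $v_*\to v_0$. Put $c=v_*/\eps$. Then $c\to\infty$. This is clear if $v_0>0$. If $v_0=0$, it follows from $\eps\le\lambda_1v_*F_1(v_*)$ and $F_1(0)=0$.

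Fix $\sigma\ge0$ and take $s=\sigma/c$, so that $s\to0$. Define
\begin{equation}
J=\eps\int_0^\infty\frac{\mathrm{d}v}{u(v)^2}
=c\int_0^\infty\frac{\mathrm{d}a}{\big(1+\sigma a+\omega_\eps(a)\big)^2},\label{eq:J}
\end{equation}
where $\omega_\eps(a)=G(av_*)/G(v_*)$. By convexity, $\omega_\eps(a)\le a$ for $a\le1$, and $\omega_\eps(a)\ge a$ for $a\ge1$. Hence $J\le3c/2$, and $J\ge c/2$ if $\sigma=0$. We claim that
\begin{equation}
L(\sigma/c)=J+o(c).\label{eq:claim}
\end{equation}
Taking $\sigma=0$ in \eqref{eq:claim} proves part 1).

To prove the claim, fix $v_1>v_0$, so that $F_1(v_1)>0$ and $G(v_1)>0$. The constants in $O(\cdot)$ below may depend on $v_1$ and $\sigma$, but not on $\rho$. Since $\lambda_1\le\varphi\le s+\lambda$, both $\varphi$ and $\eta$ are bounded away from $0$. So the first term of \eqref{eq:main} is $O(\eps)$.

\emph{Lower estimate.} Lemma~\ref{lem:est} with $t=1/u$, together with $u\ge\eps$, gives $y(y-x)\ge u^{-2}-1/(\eta\eps)$. We use this on $[0,v_1]$, and we use $y(y-x)\ge0$ beyond $v_1$. For $v\ge v_1$ we have $G(v)\ge G(v_1)+F_1(v_1)(v-v_1)$, so $\eps\int_{v_1}^\infty u^{-2}=O(\eps)$. Therefore
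\begin{equation}
L(s)\ge J-O(1).\label{eq:low}
\end{equation}

\emph{Upper estimate.} On $[0,v_1]$, Lemma~\ref{lem:est} gives $y(y-x)\le H(v_1)^2/u^2$. For the remaining range, let $m$ be the measure $s\delta_0+\lambda_1\,\mathrm{d}F_1$. By \eqref{eq:H} and \eqref{eq:D}, for almost every $v$,
\begin{align*}
-y'(v)&=\frac{H(v)D'(v)-H'(v)D(v)}{D(v)^2}\\
&=\int_{[0,v]}\frac{H(v-r)}{D(v)}\big(y(v)-x(v-r)\big)\,m(\mathrm{d}r).
\end{align*}
Here $x(v-r)\le x(v)\le y(v)$ and $H(v-r)\ge e^{-(s+\lambda)r}H(v)$. So, for almost every $v\ge v_1$,
\[
-y'\ge k\,y(y-x),\qquad k=\lambda_1F_1(v_1)e^{-(s+\lambda)v_1}.
\]
Integrating and using Lemma~\ref{lem:est}, we get
\[
\int_{v_1}^\infty y(y-x)\dd v\le\frac{y(v_1)}{k}\le\frac{H(v_1)}{k\lambda_1G(v_1)} .
\]
By \eqref{eq:H} and $W(v)\le e^{(s+\lambda)v}$,
\begin{equation}
1\le H(v_1)\le1+\big(sv_1+\lambda_1G(v_1)\big)e^{(s+\lambda)v_1}.\label{eq:Hv1}
\end{equation}
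The last integral is thus $O(1)$, and
\begin{equation}
L(s)\le H(v_1)^2J+O(\eps).\label{eq:up}
\end{equation}

Divide \eqref{eq:low} and \eqref{eq:up} by $c$ and let $\rho\uparrow1$. Then let $v_1\downarrow v_0$. Since $s\to0$ and $G(v_0)=0$, the upper bound in \eqref{eq:Hv1} tends to $1$. As $J\le3c/2$, this proves \eqref{eq:claim}.

For part 2), we identify the limit $\omega$ of $\omega_\eps$. If $v_0>0$, then $\omega(a)=0$ for $a<1$ and $\omega(a)=\infty$ for $a>1$. In the regularly varying case, dominated convergence gives
\[
G(v)=v\int_0^1F_1(tv)\dd t\sim\frac{vF_1(v)}{1+\alpha}\qquad(v\downarrow0),
\]
so $\omega(a)=a^{1/\gamma}$. The last integrand in \eqref{eq:J} is at most $\min(1,a^{-2})$. By dominated convergence and \eqref{eq:claim},
\[
\int_0^\infty e^{-\sigma t}\,\Prob(A/c>t)\dd t=\frac{L(\sigma/c)}{c}
\to\int_0^\infty\!\frac{\mathrm{d}a}{(1+\sigma a+\omega(a))^2}.
\]

Let $Z=\xi_1^{1-\gamma}\xi_2^\gamma$. In both cases, $\Prob(Z>t)=\E e^{-\xi_1\omega(t/\xi_1)}$. Substituting $t=a\xi_1$ gives
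\begin{align*}
\int_0^\infty e^{-\sigma t}\,\Prob(Z>t)\dd t
&=\int_0^\infty\E\big[\xi_1e^{-\xi_1(\sigma a+\omega(a))}\big]\dd a\\
&=\int_0^\infty\frac{\mathrm{d}a}{(1+\sigma a+\omega(a))^2}.
\end{align*}
For $\sigma>0$, this shows that $\E e^{-\sigma A/c}\to\E e^{-\sigma Z}$, so $A/c$ converges to $Z$ in distribution. For $\sigma=0$, it shows that $\Delta/c\to\E Z=\Gamma(2-\gamma)\Gamma(1+\gamma)$.\hfill$\square$

\end{document}
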